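\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\w{\omega}\def\e{\varepsilon}
\def\range{\mathcal R}\def\Uset{\mathcal U}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\gpl{g_{\rm pl}}\def\gpp{g_{\rm pp}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Busemann functions and uniqueness of correctors\\ for directed polymers in all dimensions}
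\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the cocycle variational formula for the free energy of a directed polymer on $\Z^d$, for a class of i.i.d.\ environments in strong disorder. There is exactly one corrector whose increments along each level are independent of the earlier weights. It is a function of the weights, and it is the Busemann function of the model. The dimension, the positive temperature and the finite set of directed steps are arbitrary, and nothing is assumed about the regularity of the limiting free energy. The weights are convex functions of Gaussian vectors and have more than $d$ moments. The results are unconditional when the upper tail is polynomial, for example for every Pareto law of index above $d$. For lighter tails, Gaussian and exponential included, they hold under the single hypothesis that the fluctuation exponent is positive.
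\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The limiting free energy of a directed polymer is the value of a minimization problem over stationary cocycles. Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS} proposed to solve this problem with Busemann functions, that is, with limits of increments of the free energy. They showed that such limits give minimizers whenever they exist, and they exhibited them in weak disorder, in solvable planar models and in periodic environments. The planar theory has advanced far since then, with the help of the ordering of paths. In three or more dimensions and strong disorder, what is available is a compactness construction of cocycles on an enlarged probability space \cite{GJR}. It leaves open whether these cocycles are unique, whether the weights determine them, and whether they are limits of free energy increments.

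This paper answers the three questions for a class of i.i.d.\ environments in every dimension. The answer rests on two results.

\smallskip
(i) Suppose the point-to-point free energy exceeds its linear approximation by arbitrarily large amounts, with probability bounded away from zero. Then the corrector is unique and is the Busemann function.

\smallskip
(ii) If the supposition in (i) fails, then the fluctuations of the free energy are smaller than every power of the length of the polymer.

\smallskip
A polynomial upper tail rules out the conclusion of (ii), however large its index. Here is the outcome for the most familiar reference walk.

\begin{example}
Take simple random walk on $\Z^k$, $k\ge1$, and any inverse temperature $0<\beta<\infty$. Let the space-time weights be i.i.d.\ with $\P(\w>r)=r^{-\alpha}$ for $r\ge1$, where $\alpha>k+1$. A Gaussian plus an arbitrarily small positive multiple of such a variable is also allowed.

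By Theorems \ref{th:main} and \ref{th:tail}, the quenched law of the first $\ell$ steps of the polymer of length $n$ converges in probability, for each $\ell$, as $n\to\infty$ along a set of density one. The limit is a Markov chain whose transition probabilities are stationary functions of the weights. This chain forgets its starting point in total variation, and the logarithms of its transition probabilities yield a solution of the variational formula. \hfill$\triangle$
\end{example}

For weights with all moments finite the result is conditional. We show that a positive fluctuation exponent suffices, but we do not prove that the exponent is positive. Remark \ref{rm:scope} lists the other limitations.

The mechanism behind (i) is the following. Condition on an exceptionally high free energy between two points. By the van den Berg--Kesten inequality, the environment is then unlikely to contain a second path that is as good as the exceptional one and disjoint from it. So the polymer of every corrector meets the exceptional path, and exchanging initial segments shows that all these polymers start in the same way. The conditioning can be removed because it is asymptotically independent of every fixed event.

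For (ii) we argue that without upper fluctuations the free energy is essentially deterministic. If it also deviated polynomially from its linear approximation, there would be a box that paths can leave only at a high price. An induction on scales then shows that the price grows almost linearly with the size of the box, which is impossible. The boxes are adapted to the model at each scale, and this is why no curvature assumption is needed.

\medskip
{\bf Overview of related literature.}
Newman \cite{New} brought Busemann functions into percolation under a curvature hypothesis. Damron and Hanson \cite{DH} constructed them weakly by averaging over the terminal level, a device we use in Section \ref{sec:constr}. For planar nearest-neighbor polymers, Busemann limits were obtained in the log-gamma case in \cite{GRSY}, and for general weights under regularity hypotheses on the free energy in \cite{JR}. See \cite{JRS1} for recent work on the planar Gibbs measures. Regularity of planar limit shapes at zero temperature was established in 2026 \cite{OAI,JRS2}. In general dimension, the closest work is that of Groathouse, Janjigian and Rassoul-Agha \cite{GJR}. They construct generalized Busemann functions and Gibbs measures for a very wide class of potentials and leave uniqueness open.

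In the language of random Hamilton--Jacobi equations, uniqueness and attractivity of the corrector is the one force--one solution principle. Bakhtin and Khanin \cite{BKh} conjectured it in all dimensions. It is known for models in one space dimension \cite{BCK,BL} and at weak disorder \cite{Kif}. For the local limit theorem throughout weak disorder, see \cite{JL}.

Several of our tools come from elsewhere. Forcing coalescence with an unusually good path is familiar from solvable last-passage models \cite{BSS}. Cutting a path at its exits from sets defined through the mean passage time is due to Alexander \cite{Ale}. Ehrhard's inequality \cite{Ehr} was applied to deviations of convex functions in \cite{PV}. The representation of a Gibbs measure by a maximum with Gumbel noise is standard; see \cite{HJ}.

\medskip
{\bf Organization of the paper.}
Section \ref{sec:model} sets up the model and states the results. Section \ref{sec:unique} derives uniqueness from upper fluctuations. Section \ref{sec:barrier} shows that upper fluctuations are present when the exponent is positive. Section \ref{sec:constr} constructs the corrector and treats polynomial tails. The appendix collects three general lemmas.

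\medskip
{\bf Notation and conventions.}
$\N=\{1,2,\dotsc\}$, $r^+=\max(r,0)$ and $r^-=\max(-r,0)$. The standard normal distribution function is $\Phi$. Finite positive constants $c,C$ may change from line to line. The symbol $\triangle$ closes examples and remarks.

\section{Free energy, correctors and main results}\label{sec:model}

Fix $d\ge2$ and call $t(x)=x\cdot e_d$ the \emph{level} of $x\in\R^d$. The step set $\range$ is a finite subset of $\{z\in\Z^d:t(z)=1\}$ that generates the group $\Z^d$, and $p$ is a strictly positive probability on $\range$. After a change of coordinates this covers the steps $\{e_1,\dotsc,e_d\}$ and the space-time simple random walk. All paths take steps in $\range$. Write $x\le y$ if some path, possibly of length zero, leads from $x$ to $y$. Since $\range$ generates $\Z^d$, every finite set has a lower bound in this order. Let $\Uset$ be the convex hull of $\range$.

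\begin{assumption}\label{as}
The weights are $\w_x=\psi(\zeta_x)$, $x\in\Z^d$, where the $\zeta_x$ are i.i.d.\ standard Gaussian vectors of some finite dimension and $\psi$ is a real convex function. Moreover $\E|\w_0|^q<\infty$ for some $q>d$.
\end{assumption}

This assumption is in force throughout. Because $1-\Phi$ is log-concave, it is satisfied by the exponential variable $-\log(1-\Phi(\zeta))$ and by the Pareto variable $(1-\Phi(\zeta))^{-1/\alpha}$ with $\alpha>d$. It is also satisfied by Gaussian and lognormal weights, and it is preserved by independent sums and by multiplication with $\beta>0$. We therefore absorb the inverse temperature into the weights.

For a tilt $h\in\R^d$, the point-to-level free energy is
\[
G_{0,(n)}(h)=\log\sum_{x_{0,n}:\,x_0=0}\ \prod_{k=1}^np(x_k-x_{k-1})\,\exp\Bigl\{\sum_{k=0}^{n-1}\w_{x_k}+h\cdot x_n\Bigr\},
\]
and $G_{x,(n)}(h)$ is the same quantity in the environment shifted by $x$. The finite deterministic limit $\gpl(h)=\lim n^{-1}G_{0,(n)}(h)$ exists almost surely, as does the point-to-point limit $\gpp(\xi)$ for $\xi\in\Uset$ \cite[Section 2]{GRS}. The variational formula \cite[Theorem 3.2]{GRS} reads
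\begin{equation}\label{var}
\gpl(h)=\inf_F\ \esssup\ \log\sum_{z\in\range}p(z)e^{\w_0+h\cdot z+F(0,z)},
\end{equation}
with the infimum over centered stationary $L^1$ cocycles. A \emph{corrector} is a minimizer for which the logarithm is almost surely constant.

From now on fix a tilt $h$ that is dual to some $\xi\in\ri\Uset$, meaning that $\gpl(h)=\gpp(\xi)+h\cdot\xi$. Every $\xi\in\ri\Uset$ has such a tilt \cite[Lemma 4.3]{GRS}. For simple random walk, $h=0$ qualifies by symmetry. Center the potential by setting
\[
V(x,z)=\w_x+\log p(z)+h\cdot z-\gpl(h),\qquad V(\pi)=\sum_{k=0}^{n-1}V(x_k,x_{k+1}-x_k)
\]
for a path $\pi=x_{0,n}$. Define
\[
G_{x,y}=\log\sum_{\pi:\,x\to y}e^{V(\pi)},\qquad L_n(x)=\log\sum_{y:\,t(y)=n}e^{G_{x,y}},\qquad L_n=L_n(0),
\]
with $G_{x,y}=-\infty$ unless $x\le y$. Thus $L_n=G_{0,(n)}(h)-n\gpl(h)$, and $G_{x,y}$ is the usual point-to-point free energy minus a linear function of $y-x$. It depends only on the weights on levels $t(x),\dotsc,t(y)-1$. For $x\le y$ let $\mu_{x,y}(\pi)=e^{V(\pi)-G_{x,y}}$ be the point-to-point polymer measure.

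\begin{definition}\label{def:sol}
A \emph{solution} is a random function $B:\Z^d\times\Z^d\to\R$, defined on the probability space of the weights or on an extension of it, with $B(x,y)+B(y,w)=B(x,w)$ and the following properties.
\begin{enumerate}
\item[(S1)] $\sum_{z\in\range}e^{V(x,z)-B(x,x+z)}=1$ almost surely, for all $x$.
\item[(S2)] For each $n$, $\{B(x,y):t(x)=t(y)=n\}$ is independent of $\{\w_x:t(x)<n\}$.
\item[(S3)] $\E B(x,x+z)\le0$ for all $x\in\Z^d$ and $z\in\range$.
\end{enumerate}
\end{definition}

The mean in (S3) is well defined because (S1) gives $B(x,x+z)\ge V(x,z)$. If $F$ is a corrector with property (S2), then $-F$ is a solution. Conversely, if a solution $B$ is a centered stationary function of the weights, then $-B$ is a corrector for \eqref{var}.

The terms of the sum in (S1) are the transition probabilities of a Markov chain, the semi-infinite polymer of $B$. Let $P_x$ be its law started from $x$, and let $X_n$ be its position on level $n$.

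Our hypothesis concerns the exponent
\[
\chi=\varlimsup_{n\to\infty}\frac{\log\E|G_{0,(n)}(h)-n\gpl(h)|}{\log n}.
\]
It is positive as soon as either the random or the nonrandom fluctuations of $G_{0,(n)}(h)$ exceed some positive power of $n$ in $L^1$ for infinitely many $n$.

\begin{theorem}\label{th:main}
Assume $\chi>0$.

\smallskip
{\rm(a)} There is a solution $B$ that is a centered stationary cocycle, with $B(x,y)$ a function of the weights on levels at least $t(x)\wedge t(y)$. Every solution, on any extension, equals $B$ almost surely. In particular $-B$ is the only corrector for \eqref{var} with property {\rm(S2)}.

\smallskip
{\rm(b)} $B$ is the point-to-level Busemann function, in the sense that for $z\in\range$
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\E\bigl|G_{0,(n)}(h)-G_{z,(n-1)}(h)-\gpl(h)-B(0,z)\bigr|=0.
\]

{\rm(c)} $B$ is the point-to-point Busemann function along its polymers. For almost every $\w$ and all $w,x,y\in\Z^d$,
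\[
\lim_{n\to\infty}\,(G_{x,X_n}-G_{y,X_n})=B(x,y)\qquad P_w\text{-almost surely}.
\]
Furthermore, the total variation distance between $P_x(X_n\in\cdot\,)$ and $P_y(X_n\in\cdot\,)$ tends to zero.
\end{theorem}

\begin{theorem}\label{th:tail}
Suppose $\E[(\w_0^+)^\alpha]=\infty$ for some $\alpha<\infty$. Then $\chi\ge1/(\alpha+1)$ for every $h$. Hence the conclusions of Theorem \ref{th:main} hold with no further hypothesis.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{th:main} uses $\chi>0$ only through its consequence
\begin{equation}\label{U}
\lim_{u\to\infty}\ \sup_{y\in\Z^d}\P(G_{0,y}\ge u)>0.
\end{equation}
Sections \ref{sec:unique} and \ref{sec:constr} derive (a)--(c) from \eqref{U}. Section \ref{sec:barrier} derives \eqref{U} from $\chi>0$. \hfill$\triangle$
\end{remark}

\begin{remark}\label{rm:scope}
Part (b) gives $L^1$ convergence along a set of levels of density one. We do not prove almost sure convergence along all levels. Uniqueness is proved among cocycles with property (S2), which any weak limit of free energy increments with deterministic boundary data has. Zero temperature is not treated. Convexity of $\psi$ enters only through Lemma \ref{lm:ehr}. \hfill$\triangle$
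\end{remark}

Both of the next two sections use the \emph{cost}
\[
m(y)=\E[G_{0,y}^-]\in[0,\infty],
\]
which is finite exactly when $y\ge0$. Since $G_{0,x+y}\ge G_{0,x}+G_{x,x+y}$, the cost is subadditive. By Lemma \ref{lm:rate}, $\E G_{0,y}\le\E L_{t(y)}\le0$ for $y\ge0$. Consequently
\begin{equation}\label{cost}
\E[G_{0,y}^+]\le m(y)\qquad\text{and}\qquad\E|L_{t(y)}|\le2m(y).
\end{equation}

\section{Uniqueness from upper fluctuations}\label{sec:unique}

Let $B$ be a solution. Under $P_x$, a path $\pi$ from $x$ to $w$ has probability $e^{V(\pi)-B(x,w)}$. So, given $X_n=w$, the path up to level $n$ has law $\mu_{x,w}$. Summing over paths gives, for $y\ge0$,
\begin{equation}\label{iter}
e^{B(0,y)}=\sum_{\pi:\,0\to\text{level }t(y)}e^{V(\pi)+B(\mathrm{end}(\pi),\,y)}.
\end{equation}
In particular $B(0,y)\ge G_{0,y}$. Together with (S3) this yields
\begin{equation}\label{Bplus}
\E[B(0,y)^+]\le m(y).
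\end{equation}

\begin{proposition}\label{pr:unique}
Assume \eqref{U}. Let $B$ and $B'$ be solutions on a common probability space. Then $B=B'$ almost surely. Moreover, for every $x\ge0$ and almost every realization, $G_{0,X_n}-G_{x,X_n}\to B(0,x)$ holds $P_0$-almost surely.
\end{proposition}

\begin{proof}
Fix $\ell\in\N$ and $\lambda\ge2$. We continue to write $\P$ after adjoining paths and auxiliary variables. All terms $o(1)$ refer to $k\to\infty$.

\smallskip
{\sl Step 1. The conditioning events.}
By \eqref{U} there are $\eta>0$ and points $y_k$ with $\P(G_{0,y_k}\ge k)\ge\eta$. Put $u_k=m(y_k)$ and $n_k=t(y_k)$. Then $u_k\ge\eta k$ by \eqref{cost}, and hence $n_k\to\infty$. The variable $G_{0,y_k}$ is a convex function of finitely many Gaussians. By Lemma \ref{lm:ehr}, $\P(G_{0,y_k}\ge(\lambda+1)u_k)$ is bounded away from zero.

The interval $[\lambda u_k,(\lambda+1)u_k]$ contains a diverging number of disjoint closed intervals of length $2\sqrt{u_k}$. So we can pick $a_k$ in it such that
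\begin{equation}\label{margin}
\P\bigl(|G_{0,y_k}-a_k|\le\sqrt{u_k}\,\bigr)=o(1).
\end{equation}
Let $\cE_k=\{G_{0,y_k}\ge a_k\}$. Then $\inf_k\P(\cE_k)>0$. We claim that every bounded random variable $W$ satisfies
\begin{equation}\label{mixing}
\E[W;\cE_k]=\E[W]\,\P(\cE_k)+o(1).
\end{equation}
Replace $W$ by $\E[W\,|\,\w]$ and approximate in $L^1$. This reduces the claim to functions $W$ of finitely many weights. Setting those weights to zero changes $G_{0,y_k}$ by at most the sum of their absolute values. By \eqref{margin} it changes $\cE_k$ by an event of probability $o(1)$. The changed event is independent of $W$, and \eqref{mixing} follows.

\smallskip
{\sl Step 2. On $\cE_k$ the polymers meet.}
Drop the index $k$ from $y,n,u,a$, and assume $n>\ell$. Given $(\w,B)$, sample $X$ from $P_0$ and, independently, $\pi^0$ from $\mu_{0,y}$. Let $D$ be the event that these two paths share no vertex on levels $\ell,\dotsc,n-1$. We show that
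\begin{equation}\label{meet}
\P(\cE_k\cap D)\le\lambda^{-1}\P(\cE_k)+o(1).
\end{equation}

Attach independent standard Gumbel variables $\gamma^0_\pi,\gamma^1_\pi$ to each path $\pi$ from $0$ to level $n$. Recall that for finitely many reals $s_\pi$, the maximizer of $s_\pi+\gamma_\pi$ has law proportional to $e^{s_\pi}$, and the maximum is $\log\sum e^{s_\pi}$ plus a standard Gumbel variable. By \eqref{iter} we can therefore realize $\pi^0$ and $X_{0,n}$ as the maximizers in
\begin{align*}
\max_{\pi:\,0\to y}\bigl\{V(\pi)+\gamma^0_\pi\bigr\}&=G_{0,y}+\Gamma^0,\\
\max_{\pi:\,0\to\text{level }n}\bigl\{V(\pi)+B(\mathrm{end}(\pi),y)+\gamma^1_\pi\bigr\}&=B(0,y)+\Gamma^1,
\end{align*}
where $\Gamma^0$ and $\Gamma^1$ are standard Gumbel.

Let $\tilde V$ be $V$ with the weights on levels below $\ell$ set to zero. Then $|V(\pi)-\tilde V(\pi)|\le R$ for all these paths, where $R$ is a finite random variable that does not depend on $k$. Let $A^0$ and $A^1$ be the events that the first and the second maximum, computed with $\tilde V$, are at least $a-\sqrt u/2$. Outside an event of probability $o(1)$ we have $R+|\Gamma^0|+|\Gamma^1|\le\sqrt u/2$. Hence \eqref{margin} and \eqref{Bplus} give
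\[
\P(A^0)\le\P(\cE_k)+o(1),\qquad
\P(A^1)\le\P\bigl(B(0,y)\ge\lambda u-\sqrt u\,\bigr)+o(1)\le\lambda^{-1}+o(1).
\]

On $\cE_k$ we have $B(0,y)\ge G_{0,y}\ge a$. So, outside the same exceptional event, $\pi^0$ witnesses $A^0$ and $X_{0,n}$ witnesses $A^1$. On $D$ these two witnesses use disjoint sets of weights. Condition on the Gumbel variables and on the values $B(w,y)$, $t(w)=n$. By (S2) the weights below level $n$ remain i.i.d., so Lemma \ref{lm:bk} applies. The conditional probability of $A^0$ depends only on $\gamma^0$, which is independent of the other conditioning variables. Therefore $\P(\cE_k\cap D)\le\P(A^0)\P(A^1)+o(1)$, which proves \eqref{meet}.

\smallskip
{\sl Step 3. Exchange of initial segments.}
Fix $x\ge0$ with $t(x)=\ell$. For $w\ge0$ with $t(w)\ge\ell$, let $\nu(w)$ be the $\mu_{0,w}$-probability of passing through $x$:
\[
\nu(w)=e^{G_{0,x}+G_{x,w}-G_{0,w}}.
\]
Let $t(w)=n$ and consider a pair of paths under $\mu_{0,w}\otimes\mu_{0,y}$. On $D^c$, exchange their segments up to their last common vertex on levels $\ell,\dotsc,n-1$. This is a measure-preserving involution of $D^c$, and it exchanges the positions on level $\ell$. Consequently $|\nu(w)-\nu(y)|\le\mu_{0,w}\otimes\mu_{0,y}(D)$. Take $w=X_n$ and use \eqref{meet}:
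\begin{equation}\label{close}
\E\bigl[\,|\nu(X_{n_k})-\nu(y_k)|\,;\cE_k\bigr]\le\lambda^{-1}\P(\cE_k)+o(1).
\end{equation}

{\sl Step 4. Removal of the conditioning.}
The sequence $\nu(X_n)=P_0(X_\ell=x\,|\,X_n,X_{n+1},\dotsc)$ is a reverse martingale under $P_0$. It converges almost surely to a limit $\nu_\infty$ with $P_0$-mean $e^{G_{0,x}-B(0,x)}$. Define $\nu'_\infty$ in the same way from $B'$, with the two chains independent given $(\w,B,B')$.

The term $\nu(y_k)$ in \eqref{close} does not involve the solution. Hence
\[
\E\bigl[\,|\nu_\infty-\nu'_\infty|\,;\cE_k\bigr]\le2\lambda^{-1}\P(\cE_k)+o(1).
\]
By \eqref{mixing}, $\E|\nu_\infty-\nu'_\infty|\le2/\lambda$. Since $\lambda$ is arbitrary, $\nu_\infty=\nu'_\infty$ almost surely. These variables are conditionally independent, so each equals its conditional mean. This gives both $B(0,x)=B'(0,x)$ and the asserted limit, for every $x\ge0$.

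The argument applies equally with any point in place of the origin. Any two points have a common lower bound, so additivity gives $B=B'$.
\end{proof}

\section{Upper fluctuations from a positive exponent}\label{sec:barrier}

\begin{proposition}\label{pr:U}
If $\chi>0$, then \eqref{U} holds.
\end{proposition}

We argue by contradiction. For the whole section, assume that $\chi>0$ and that
\begin{equation}\label{tight}
\e(u):=\sup_y\P(G_{0,y}\ge u)\longrightarrow0\qquad\text{as }u\to\infty.
\end{equation}
This implies that
\begin{equation}\label{delta}
\delta(u):=\sup\bigl\{\P(G_{0,y}\ge-u/2):m(y)>u\bigr\}\longrightarrow0.
\end{equation}
Indeed, if $m(y)>u$ and $\P(G_{0,y}\ge-u/2)\ge\eta>0$, then Lemma \ref{lm:ehr} gives $\e(u)\ge c(\eta,1)$. So an expensive displacement is expensive with high probability.

\subsection{Boxes and cells}

A \emph{box} is a set $H=\{\sum_is_iv_i:|s_i|\le1\}$ whose \emph{edge vectors} $v_1,\dotsc,v_d\in\Z^d$ are linearly independent. Let $\|\cdot\|_H$ be the norm with unit ball $H$, and let $\#H$ be the number of lattice points in $H$. For $R\in\N$, rounding coordinates shows that every lattice point of $RH$ has the form
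\begin{equation}\label{round}
x+\sum_in_iv_i\qquad\text{with }x\in H\cap\Z^d\text{ and integers }|n_i|\le R.
\end{equation}
Thus $(2R+1)^d$ lattice translates of $H\cap\Z^d$ cover $RH\cap\Z^d$.

For a finite set $A\subset\Z^d$ that spans $\R^d$, let $H(A)$ be a box whose edge vectors are chosen from $A$ to maximize the absolute value of their determinant. By Cramer's rule, $A\subset H(A)$. If $A\subset RH$, then $H(A)\subset dRH$.

A \emph{cell} of $H$ is a lattice translate $\cC=x_0+(H\cap\Z^d)$. The next lemma builds cells of low cost. The one after it uses them to pass from single endpoints to many endpoints.

\begin{lemma}\label{lm:fill}
Let $H'\subset RH$ be boxes, with $R\in\N$, and let $\cC$ be a cell of $H$. Then $H'$ has a cell each of whose points is the sum of a point of $\cC$ and at most $2dR$ edge vectors of $H$.
\end{lemma}

\begin{proof}
If $x_0$ is the center of $\cC$, take the cell of $H'$ with center $x_0+R\sum_iv_i$ and apply \eqref{round}.
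\end{proof}

\begin{lemma}\label{lm:connect}
Let $\cC$ be a cell of $H$ on which $m\le b$, where $0<b<\infty$. For $R\in\N$, $S\subset\R^d$ and $r\in\R$,
\[
\P\bigl(G_{x,x'}\ge r\text{ for some }x,x'\in RH\text{ with }x'-x\in S\bigr)
\le4(2R+1)^{2d}\sup_{y\in S+\cC+\cC}\P(G_{0,y}\ge r-4b),
\]
where $x,x',y$ range over lattice points.
\end{lemma}

\begin{proof}
Write $Q=H\cap\Z^d$ and $\cC=x_0+Q$. Cover $RH\cap\Z^d$ by translates of $Q$ as above. Fix two translates $a+Q$ and $a'+Q$ that contain points $x$ and $x'$ with $x'-x\in S$. Put $w=a-x_0$ and $w'=a'+x_0$. Since $Q=-Q$, we have $x-w\in\cC$ and $w'-x'\in\cC$ for all $x\in a+Q$ and $x'\in a'+Q$. In particular $w'-w\in S+\cC+\cC$.

On the event that $G_{x,x'}\ge r$ for some $x\in a+Q$ and $x'\in a'+Q$, select such an $x$ on the highest possible level, breaking ties by a fixed order. The event that a given $x$ is selected depends only on levels at least $t(x)$, so it is independent of $G_{w,x}$. By Markov's inequality, $\P(G_{w,x}\ge-2b)\ge1/2$. Hence
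\[
\P\Bigl(\max_{x'\in a'+Q}G_{w,x'}\ge r-2b\Bigr)\ge\frac12\,\P\Bigl(\max_{x\in a+Q,\ x'\in a'+Q}G_{x,x'}\ge r\Bigr).
\]
On the event on the left, select $x'$ with $G_{w,x'}\ge r-2b$ on the lowest possible level. The selection of $x'$ is independent of $G_{x',w'}$. So the left-hand side is at most $2\P(G_{w,w'}\ge r-4b)$. Sum over the pairs of translates.
\end{proof}

\subsection{A first barrier}

Let $K\subset\R^d$ be bounded with $0\in K$. A \emph{$K$-crossing} from $x$ is a path from $x$ stopped at its first point outside $x+K$. Let
\[
Y_x^K=\log\sum_{K\text{-crossings }\pi\text{ from }x}e^{V(\pi)}.
\]
For an integer $J\ge201d^2$, put
\[
M=J^2,\qquad\Lambda=100M,\qquad\eta=\tfrac14(4d\Lambda+1)^{-d}.
\]

\begin{definition}
A \emph{barrier} is a triple $(H,K,u)$, consisting of a box, a set with $0\in K\subset4H$ and a positive number, such that:
\begin{enumerate}
\item[(B1)] $\range\subset H$, and $m\le u$ on $\range$ and on the edge vectors of $H$;
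\item[(B2)] $H$ has a cell $\cC\subset JH$ on which $m\le Ju$;
\item[(B3)] $\#H\le e^{\sqrt u}$;
\item[(B4)] $\P\bigl(\max_{x\in H\cap\Z^d}Y_x^K\ge-u/16\bigr)\le\eta$.
\end{enumerate}
\end{definition}

The following lemma is the only place where $\chi>0$ is used.

\begin{lemma}\label{lm:base}
For every sufficiently large $J$ there are barriers with arbitrarily large $u$.
\end{lemma}

\begin{proof}
Choose $N\in\N$ so large that, with $\Gamma=400d^2N$,
\[
\sigma:=\frac{d\log\Gamma}{N\log2}<\chi.
\]
Let $J\ge201d^2N$. For a finite set $A$, let $m_A(x)$ be the infimum of $\sum_im(a_i)$ over the representations $x=\sum_ia_i$ with $a_i\in A$. Then $m\le m_A$, and $m_A$ decreases as $A$ grows.

\smallskip
{\sl Step 1. A greedy procedure.}
Start from $A=\range$ and a large number $b_0$, and put $b_j=\Gamma^jb_0$. We enlarge $A$ in stages $j=0,1,\dotsc$, keeping the following true at the start of stage $j$:
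\begin{equation}\label{inv}
m\le b_j\text{ on }A,\qquad\text{and $H(A)$ has a cell on which }m_A\le b_j.
\end{equation}
This holds for $j=0$ once $b_0$ is large, because every finite set has a lower bound.

In stage $j$ set $u=24b_j$ and repeat the following move $N$ times. Look for a lattice point $y$ with
\begin{equation}\label{move}
2<\|y\|_{H(A)}\le8\qquad\text{and}\qquad m(y)\le u.
\end{equation}
If there is one, add it to $A$. If there is none, stop the whole procedure.

Each move at least doubles the determinant of $H(A)$, and the new box lies in $8d$ times the old one. By Lemma \ref{lm:fill}, a move raises the bound for $m_A$ on the cell by at most $16d^2u$. So a completed stage restores \eqref{inv} with $j+1$ in place of $j$.

\smallskip
{\sl Step 2. The procedure stops.}
Suppose it does not. Let $\tau$ be the highest level present in $A$. Every $a\in A$ satisfies $|a|\le Ct(a)$. By Hadamard's inequality, $\tau\ge c2^{Nj/d}$ after $j$ stages. On the other hand, one move multiplies $\tau$ by at most $8d$. So the successive values $1=\tau_0<\tau_1<\dotsb$ of $\tau$ satisfy $\tau_{i+1}\le8d\tau_i$. A new record set in stage $j$ has cost at most $24b_j$, so each level $\tau_i$ contains a point of cost at most $C\tau_i^\sigma$.

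Write an arbitrary $n\in\N$ as a sum of numbers $\tau_i$, always subtracting the largest one that fits. The remainders decrease geometrically. By subadditivity, level $n$ contains a point of cost at most $Cn^\sigma$. Now \eqref{cost} gives $\chi\le\sigma$, a contradiction.

\smallskip
{\sl Step 3. The final state is a barrier.}
Suppose the procedure stops in stage $j$, with set $A$, box $H=H(A)$ and $u=24b_j$. Take $K=4H$. Property (B1) is clear. Property (B3) holds when $b_0$ is large, uniformly in $j$, because $\#H\le C(17d)^{dN(j+1)}$ and $u\ge\Gamma^jb_0$.

Let $a\in A$. Its multiples $ia$ with $i\,m(a)\le u$ have cost at most $u$. Their norms increase in steps of $\|a\|_H\le1$, and none of them satisfies \eqref{move}. So they all lie in $2H$. As $m(a)\le u$, this gives $\|a\|_H\le4m(a)/u$. Therefore
\begin{equation}\label{norm}
\|x\|_H\le4m_A(x)/u\qquad\text{for all }x.
\end{equation}
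The box $H$ has a cell on which $m_A\le17d^2Nu$, so \eqref{norm} gives (B2).

For (B4), let $H_0$ and $\cC_0$ be the box and the cell at the start of stage $j$. Then $H\subset(8d)^NH_0$ and $m_A\le u/24$ on $\cC_0$. By \eqref{norm}, $\cC_0\subset\frac16H$. A $K$-crossing from a point of $H$ stays in $6H$ and has displacement in $S=5H\setminus4H$. Every lattice point $y\in S+\cC_0+\cC_0$ satisfies $2<\|y\|_H\le8$, and so $m(y)>u$. Apply Lemma \ref{lm:connect} to $\cC_0$ with $r=-u/3$. Outside an event of probability at most $C_N\delta(u)$,
\[
\max_{x\in H\cap\Z^d}Y_x^K\le-u/3+\log(13^d\#H).
\]
By \eqref{delta} and (B3), this proves (B4) when $b_0$ is large.
\end{proof}

\subsection{Propagation of barriers}

\begin{lemma}\label{lm:step}
For each $J\ge201d^2$ there is $u_*<\infty$ with the following property. If $(H,K,u)$ is a barrier and $u\ge u_*$, then there is a barrier $(H',K',Mu)$ with $H'\subset d\Lambda H$.
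\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$ and $J$. Define
\[
A=\{y\in\Lambda H\cap\Z^d:m(y)\le Mu\},\qquad H'=H(A),\qquad K'=4H'\cap\tfrac\Lambda2H.
\]
Let $v_i$ be the edge vectors of $H$ and let $\cC$ be the cell in (B2). By subadditivity, $A$ contains $\range$, the vectors $Mv_i$, and $Jx$ for all $x\in\cC$. So $H'$ is well defined, $H'\subset d\Lambda H$, and (B1) holds for the new triple. Also
\begin{equation}\label{small}
\|v_i\|_{H'}\le1/M,\qquad\|x\|_{H'}\le1/J\quad\text{for }x\in\cC.
\end{equation}
Lemma \ref{lm:fill} provides a cell of $H'$ on which
\[
\|\cdot\|_{H'}\le1/J+200d^2\le J\qquad\text{and}\qquad m\le Ju+200d^2Mu\le JMu.
\]
This is (B2). Let $\cD=2d\Lambda H\cap\Z^d$. Then $\#H'\le|\cD|\le Ce^{\sqrt u}$, which gives (B3) for large $u$.

It remains to prove (B4) for
\[
Y=\max_{x\in H'\cap\Z^d}Y_x^{K'}.
\]
All the crossings that enter $Y$ stay in $\cD$. We first bound the median of $Y$ and then improve the probability.

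\smallskip
{\sl Step 1. Three unlikely events.}
Consider
\begin{align*}
E_1&=\{Y_x^K\ge-u/16\text{ for some }x\in\cD\},\\
E_2&=\{G_{x,x'}\ge8Ju\text{ for some }x,x'\in\cD\},\\
E_3&=\{G_{x,x'}\ge-Mu/3\text{ for some }x,x'\in\cD\text{ with }x'-x\in S\},
\end{align*}
where $S=\frac\Lambda2H\setminus4H'$. By (B4), translation invariance and the choice of $\eta$, we have $\P(E_1)\le1/4$. By Lemma \ref{lm:connect}, $\P(E_2)\le C\e(4Ju)$.

Let $y\in S+\cC+\cC$ be a lattice point. Then $\|y\|_H\le\Lambda/2+2J\le\Lambda$, while $\|y\|_{H'}>1$ by \eqref{small}. Since $A\subset H'$, it follows that $m(y)>Mu$. As $4J\le M/6$, Lemma \ref{lm:connect} gives $\P(E_3)\le C\delta(Mu)$. So for large $u$, with probability at least $1/2$ none of the three events occurs.

\smallskip
{\sl Step 2. The median of $Y$.}
Suppose none of them occurs, and fix $x\in H'\cap\Z^d$. The $K'$-crossings from $x$ that end in $x+\frac\Lambda2H$ have displacement in $S$. Their total weight is at most $|\cD|e^{-Mu/3}$.

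Cut each of the other $K'$-crossings into successive $K$-crossings, followed by a possibly empty remainder that does not complete one. Each $K$-crossing has displacement of $H$-norm at most $5$, and the remainder at most $4$. So the number $j$ of $K$-crossings satisfies $5j+4>\Lambda/2$, and hence $j\ge\Lambda/11$. All pieces start and end in $\cD$. Summing over the pieces one at a time, from the last to the first, bounds the total weight of these paths by
\[
|\cD|\,e^{8Ju}\sum_{j\ge\Lambda/11}e^{-ju/16}\le2|\cD|\,e^{-Mu/2}.
\]
Altogether $Y\le-Mu/4$ for large $u$. This has probability at least $1/2$, so $\E[Y^-]\ge Mu/8$.

\smallskip
{\sl Step 3. From the median to probability $1-\eta$.}
The variable $Y$ is an integrable convex function of finitely many Gaussians. Suppose $\P(Y\ge-Mu/16)>\eta$. Then $\P(Y\ge-\frac12\E[Y^-])>\eta$, and Lemma \ref{lm:ehr} gives $\P(Y\ge Mu)\ge c(\eta,8)$. But for large $u$ we have $Mu-\log|\cD|\ge8Ju$, so that $\{Y\ge Mu\}\subset E_2$. Hence $c(\eta,8)\le C\e(4Ju)$, which is false for large $u$ by \eqref{tight}. This proves (B4).
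\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:U}]
Let $\kappa>0$ be the exponent in Lemma \ref{lm:rate}. Take $J$ so large that Lemma \ref{lm:base} applies and
\begin{equation}\label{Mlarge}
(100dM)^{1-\kappa}<M.
\end{equation}
Lemmas \ref{lm:base} and \ref{lm:step} give barriers $(H_k,K_k,M^ku)$, $k\ge0$, with $H_k\subset(100dM)^kH_0$. For a suitable integer $C_0$, all points of $K_k$ lie below level $n_k=C_0(100dM)^k$. Every path from $0$ to level $n_k$ then begins with a $K_k$-crossing, so
\[
L_{n_k}\le Y_0^{K_k}+\max\{L_{n_k}(x):x\ge0,\ t(x)\le n_k\}.
\]
By Lemma \ref{lm:rate}, $\E[(Y_0^{K_k})^-]\le Cn_k^{1-\kappa}$. By (B4), the same expectation is at least $M^ku/32$. As $k\to\infty$ this contradicts \eqref{Mlarge}.
\end{proof}

\section{Construction of the corrector}\label{sec:constr}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:U}, condition \eqref{U} holds, so Proposition \ref{pr:unique} is available.

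\smallskip
{\sl Existence and uniqueness.}
For $x,y$ on levels at most $n$, let $B_n(x,y)=L_n(x)-L_n(y)$. This function is additive. It satisfies (S1) below level $n$ and (S2) up to level $n$. For $t(x)<n$,
\[
B_n(x,x+z)\ge V(x,z),\qquad\E B_n(x,x+z)=\E L_{n-t(x)}-\E L_{n-t(x)-1}.
\]
Let $U_N$ be uniform on $\{N+1,\dotsc,2N\}$ and independent of the weights. The means telescope, so $\E B_{U_N}(x,x+z)\to0$ by Lemma \ref{lm:rate}. Together with the lower bound, this makes each $B_{U_N}(x,y)$ bounded in $L^1$ as $N\to\infty$.

Take $U_N$ and $U'_{N'}$ independent and let $N,N'\to\infty$. The laws of $(\w,B_{U_N},B_{U'_{N'}})$ are tight in the product topology. In any limit point both cocycles are solutions: (S1) and (S2) pass to the limit, and (S3) follows from Fatou's lemma. By Proposition \ref{pr:unique} the two cocycles coincide. So, for the metric $\varrho(W,W')=\E[|W-W'|\wedge1]$ and all $x,y$,
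\[
\lim_{N,N'\to\infty}\frac1{NN'}\sum_{n=N+1}^{2N}\ \sum_{n'=N'+1}^{2N'}\varrho\bigl(B_n(x,y),B_{n'}(x,y)\bigr)=0.
\]
In each block $\{N+1,\dotsc,2N\}$, choose the term with the smallest average distance to the other terms of the block. By the triangle inequality the chosen terms form a Cauchy sequence. Its limit $B(x,y)$ is a function of the weights on levels at least $t(x)\wedge t(y)$, and
\begin{equation}\label{conv}
B_{U_N}(x,y)\longrightarrow B(x,y)\qquad\text{in probability}.
\end{equation}
Hence $B$ is a solution. Translating $x$ and $y$ by $w$ amounts to shifting the environment and replacing $U_N$ by $U_N-t(w)$. The latter change does not affect the limit in \eqref{conv}, so $B$ is stationary. As a function of the weights, $B$ is defined on every extension, and Proposition \ref{pr:unique} gives uniqueness.

\smallskip
{\sl Centering and part {\rm(b)}.}
Write the velocity dual to $h$ as $\xi=\sum_z\alpha_zz$ with all $\alpha_z>0$, and let $\hat x_n\ge0$ be lattice approximations of $n\xi$ as in \cite[Theorem 2.4]{GRS}. By duality, $G_{0,\hat x_n}/n\to0$ almost surely. Restricting to a single path shows that the negative parts are uniformly integrable. So
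\[
\sum_z\alpha_z\E B(0,z)=\lim_{n\to\infty}\frac{\E B(0,\hat x_n)}n\ge\varliminf_{n\to\infty}\frac{\E G_{0,\hat x_n}}n\ge0.
\]
With (S3) this forces $\E B(0,z)=0$ for all $z\in\range$, and (a) is proved.

The nonnegative variables $B_{U_N}(0,z)-V(0,z)$ now converge in probability, and their means converge to the mean of the limit. Hence they converge in $L^1$. Since
\[
B_n(0,z)=G_{0,(n)}(h)-G_{z,(n-1)}(h)-\gpl(h),
\]
summing over dyadic blocks gives (b).

\smallskip
{\sl Part {\rm(c)}.}
Let $o$ be a lower bound for $\{w,x,y\}$. Proposition \ref{pr:unique}, applied at $o$, shows that $G_{x,X_n}-G_{y,X_n}\to B(x,y)$ holds $P_o$-almost surely. The chain started from $o$ visits $w$ with positive probability, so the limit also holds $P_w$-almost surely. Finally, for $v\ge y$ on level $n$,
\[
\frac{P_x(X_n=v)}{P_y(X_n=v)}=e^{G_{x,v}-G_{y,v}-B(x,y)}.
\]
So the total variation distance is the $P_y$-mean of $(1-e^{G_{x,X_n}-G_{y,X_n}-B(x,y)})^+$. It tends to zero by dominated convergence.
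\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tail}]
There are arbitrarily large $r$ for which $\rho=\P(\w_0\ge r)\ge r^{-\alpha-1}$. Fix such an $r$, let $n=\lceil1/\rho\rceil$, and fix $z\in\range$. For $0\le s<n$ let $y_s$ maximize $G_{0,y}$ on level $s$, with ties broken by a fixed order. Then $y_s$ depends only on the weights below level $s$, and $G_{0,y_s}\ge L_s-C\log n$.

The indicators $I_s$ of the events $\{\w_{y_s}\ge r\}$ are i.i.d.\ with mean $\rho$. So with probability at least $1/2$ one of them equals $1$. If $I_s=1$, the paths through $y_s$ and $y_s+z$ give
\[
L_n\ge r-C\log n-L_s^--L_n(y_s+z)^-.
\]
In all cases, therefore,
\[
L_n\ge(r-C\log n)\max_sI_s-L_n^--\sum_{s<n}I_s\bigl(L_s^-+L_n(y_s+z)^-\bigr).
\]
The variable $I_s$ is independent of $L_s$ and of $L_n(y_s+z)$, and the latter has the law of $L_{n-s-1}$. Take expectations and use $\E L_n\le0$ and $n\rho\le2$. For large $r$ we obtain
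\[
5\max_{s\le n}\E|L_s|\ge\tfrac12(r-C\log n)\ge c\,n^{1/(\alpha+1)}.
\]
Letting $r\to\infty$ gives $\chi\ge1/(\alpha+1)$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lm:ehr}
For $0<\eta<1$ and $\lambda>0$ there is $c(\eta,\lambda)>0$ with the following property. Let $Y$ be a real convex function of a finite-dimensional standard Gaussian vector, with $b=\E[Y^-]<\infty$. If $\P(Y\ge-b/2)\ge\eta$, then $\P(Y\ge\lambda b)\ge c(\eta,\lambda)$.
\end{lemma}

\begin{proof}
Ehrhard's inequality \cite{Ehr} states that, for standard Gaussian measure $\gamma$, the map $A\mapsto\Phi^{-1}(\gamma(A))$ is concave under Minkowski combinations of convex sets. Applied to sublevel sets of $Y$, it shows that $r\mapsto\Phi^{-1}(\P(Y\le r))$ is concave. So $Y$ has the law of $\varphi(\zeta)$, where $\zeta$ is standard normal and $\varphi$ is convex and nondecreasing.

Put $s=\Phi^{-1}(1-\eta)$, and let $a\ge0$ be the right derivative of $\varphi$ at $s$. The hypothesis gives $\varphi(s)\ge-b/2$, and so $\varphi(r)\ge-b/2+a(r-s)$ for all $r$. Taking negative parts and expectations gives $b\le b/2+a\theta$, where $\theta=\E(s-\zeta)^+$. Thus $a\ge b/(2\theta)$, and $\varphi(r)\ge\lambda b$ whenever $r\ge s+(2\lambda+1)\theta$.
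\end{proof}

The next lemma is the form of the van den Berg--Kesten inequality \cite{BK} that we need.

\begin{lemma}\label{lm:bk}
Let $(\w_i)_{i\in I}$ be finitely many independent real random variables. Let $\mathcal A$ and $\mathcal A'$ be finite families of pairs $(S,r)$ with $S\subset I$ and $r\in\R$. Say that $(S,r)$ occurs if $\sum_{i\in S}\w_i\ge r$. Then the probability that some $(S,r)\in\mathcal A$ and $(S',r')\in\mathcal A'$ with $S\cap S'=\varnothing$ both occur is at most
\[
\P(\text{a member of }\mathcal A\text{ occurs})\,\P(\text{a member of }\mathcal A'\text{ occurs}).
\]
\end{lemma}

\begin{proof}
In the sums for $\mathcal A'$, replace the variables one at a time by independent copies $\w'_i$. Consider the replacement at $i$ and condition on all other variables. A disjoint pair uses $i$ at most once. So the event changes from $\{\w_i\ge s\}\cup\{\w_i\ge s'\}$ to $\{\w_i\ge s\}\cup\{\w'_i\ge s'\}$, for some $s,s'\in[-\infty,\infty]$, and its probability does not decrease. After the last replacement the two families are independent.
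\end{proof}

\begin{lemma}\label{lm:rate}
For all $n$ we have $\E L_n\le0$. There are $\kappa\in(0,1)$ and $C<\infty$ such that for $n\ge1$
\[
\E\max\{|L_n(x)|:x\ge0,\ t(x)\le n\}\le Cn^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
We begin with a lattice animal bound as in \cite{Mar}. Mark sites independently with probability $\rho$. Choosing first the levels and then the positions of the marks, we see that some path of length $n$ from $0$ collects $j$ marks with probability at most
\[
\binom nj(Cn/j)^{(d-1)j}\rho^j\le\bigl(C(n/j)^d\rho\bigr)^j.
\]
Summing over $j$ shows that the maximal number of marks has mean at most $Cn\rho^{1/d}$.

Let $W$ be the maximum, over these paths, of the sum of those $|\w_x|$ that exceed $n^{1/4}$. A dyadic decomposition of the weights gives
\[
\E W\le Cn\sum_{i\ge0}(2^in^{1/4})^{1-q/d}\le Cn^{1-(q/d-1)/4}.
\]
Truncating the weights to $[-n^{1/4},n^{1/4}]$ changes each $L_n(x)$, $x\ge0$, by at most $W$. After the truncation, resampling one level changes $L_n(x)$ by at most $2n^{1/4}$. Azuma's inequality and a union bound over the at most $Cn^d$ points $x$ now give, for some $\kappa\in(0,1)$,
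\begin{equation}\label{conc}
\E\max_x|L_n(x)-\E L_n(x)|\le Cn^{1-\kappa}.
\end{equation}

Since $L_n/n\to0$ almost surely, \eqref{conc} implies $\E L_n/n\to0$. By Jensen's inequality $\E L_n$ is superadditive, so $\E L_n\le0$. Next, $L_{2n}\le L_n+\max\{L_{2n}(x):x\ge0,\ t(x)=n\}$, and so $\E L_{2n}\le2\E L_n+Cn^{1-\kappa}$ by \eqref{conc}. Divide by $2n$ and iterate along $n,2n,4n,\dotsc$ to get $\E L_n\ge-Cn^{1-\kappa}$. As $\E L_n(x)=\E L_{n-t(x)}$, the lemma follows from \eqref{conc}.
\end{proof}

\end{document}
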